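\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ye}{y_{exp}}
\begin{document}

\title{Scaling of a Vibrated Granular Bed\\ at Arbitrary Density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We analyze the continuum equations for a granular bed on a plate vibrating with amplitude $A$ and frequency $f$, without assuming that the bed is dense, dilute or isothermal. For a class of constitutive relations that includes those of Enskog type, we prove that there is exactly one steady state for every $x=Af$ and every depth $H$. On an elastic plate the expansion $\ye$ lies between two explicit multiples of $x^2/H$. The local exponent $\alpha=d\ln \ye/d\ln x$ tends to $2$ for both small and large $x$, and its deviation from $2$ obeys an exact sum rule. For a compressible extension of Haff's relations we prove, for all $x$ and $H$, that $\alpha=2$ in one dimension, $1.22<\alpha<2$ in two, and $1<\alpha<2$ in three. The expansion of a deep two dimensional bed is found in closed form. Its exponent has a broad minimum of $1.49$, with no adjustable parameter, close to the value $3/2$ seen in simulations.
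\end{abstract}

\section{Introduction}

A layer of grains on a rapidly vibrating plate is one of the simplest driven dissipative systems. Energy enters at the plate, is conducted upward, and is lost in collisions. The most accessible measure of the resulting state is the expansion $\ye$, the rise of the center of mass above its rest position.

Luding {\em et al} found that $\ye$ depends on the vibration through $x=Af$, growing as $x^2$ in one dimension \cite{l1} and as $x^{3/2}$ in two \cite{l2}. Lee \cite{lee} derived the scaling in $x$ from Haff's equations \cite{haff} and an energy balance at the plate. His solution gives $\ye\propto x^2/H$, where $H$ is the rest height, and it requires the bed to be almost close packed. His two dimensional simulations follow $x^2$ at small $x$, are consistent with $x^{3/2}$ at intermediate $x$, and steepen again at the largest $x$. He attributed the departure from $x^2$ to compressibility and left the compressible problem open.

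The dilute limit has since been solved. Kumaran treated the isothermal bed \cite{kum}, and the nonuniform profiles are given by Bessel functions \cite{brey,blm}. The exponent is again $2$. Between the two limits, McNamara and Luding traced the exponent $3/2$ to a departure of the dissipation from its dilute form \cite{ml}. Huntley proposed an approximate density correction \cite{hunt}. Sunthar and Kumaran reproduced the departure by integrating a dense isothermal model numerically \cite{sk}. Nonisothermal profiles have also been computed numerically \cite{mpb,esh}, using the constitutive relations of Grossman, Zhou and Ben-Naim \cite{gzb}. Thus the idea that finite density changes the exponent is not new. To our knowledge, however, it has not been shown that the compressible problem has a unique solution, or which exponents it allows. The disagreement among the reported scaling laws is noted in \cite{woi}.

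Here we answer these questions analytically. Theorem~1 gives existence, uniqueness and the shape of the fields at all densities. Theorem~2 extends the law $x^2/H$, up to explicit factors, to all $x$ and $H$, and gives the sum rule. Theorem~3 bounds the exponent at every $x$ and $H$. Theorem~4 gives the whole crossover for deep and for shallow beds. All four are statements about the continuum model, and no simulations are reported.

The model is set up in Sec.~\ref{sec:model}, and the theorems are proved in Sec.~\ref{sec:res}. We compare them with published simulations in Sec.~\ref{sec:disc} and conclude in Sec.~\ref{sec:con}.

\section{Continuum Description}
\label{sec:model}

\subsection{Basic Equations}

The particles have unit mass, diameter $d$ and restitution coefficient $e$, and move in $D$ dimensions. The density is $\rho$, its close packed value is $\rho_0$, and $\phi=\rho/\rho_0$. We write $T$ for the granular temperature and $u=\sqrt T$. A steady state without mean flow obeys
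\begin{equation}
\frac{dp}{dy}=-\rho g,\qquad \frac{dq}{dy}=-I,\qquad q=-\kappa\frac{dT}{dy},
\label{basic}
\end{equation}
where $p$ is the pressure, $q$ the heat flux and $I$ the dissipation rate. For hard particles $p=\rho TZ(\phi)$, and $\kappa/T^{1/2}$ and $I/T^{3/2}$ depend only on $\phi$. The same is therefore true of
\begin{equation}
a=\frac{2\kappa\rho u}{p},\qquad b=\frac{I}{\rho pu},\qquad h=(1-\phi)Z,\qquad
\tau=\frac Tp=\frac{1-\phi}{\rho_0\phi h}.
\end{equation}
Although $p$, $\kappa$ and $I$ diverge at close packing, $a$, $b$ and $h$ are finite and nonzero both there and in the dilute gas. Our first assumption expresses this.

\medskip\noindent
(A) {\em The functions $a,b,h$ are positive and $C^1$ on $0\le\phi\le1$, and $d\tau/d\phi<0$.}
\medskip

We may then regard $a,b,h$ as functions of $\tau\in(0,\infty)$. Subscripts $0$ and $\infty$ denote their values at $\tau=0$ (close packing) and $\tau=\infty$ (dilute gas). Subscripts $+$ and $-$ denote a supremum and an infimum over all densities. The slopes
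\begin{equation}
\nu=\frac{d\ln a}{d\ln\tau},\qquad \beta=\frac{d\ln b}{d\ln\tau},\qquad \eta=-\frac{d\ln h}{d\ln\tau}
\end{equation}
are continuous and tend to zero at both ends, where $d\ln\tau/d\phi$ diverges. In particular they are bounded. Since $h\tau=1/\rho-1/\rho_0$, we have $\eta<1$. The second assumption is that, at fixed pressure, the dissipation per particle $bpu$ grows with $T$.

\medskip\noindent
(B) $\beta>-1/2$.

\subsection{Constitutive Relations}

Let $z=Z-1$. For nearly elastic particles, Enskog theory \cite{jr} gives
\begin{equation}
I\propto(1-e^2)\,\frac{\rho zT^{3/2}}{d},\qquad
\kappa\propto\rho d\sqrt T\;\frac{1+c_1z+c_2z^2}{z},
\label{enskog}
\end{equation}
with positive constants $c_1,c_2$. Assumption (A) holds if $z$ is nondecreasing and $(1-\phi)z/\phi$ is positive and $C^1$ on $[0,1]$. Assumption (B) becomes
\[
(2-z)\,\frac{d\ln z}{d\ln\phi}<3(1+z).
\]
This is automatic for $z\ge2$. For $z<2$ it follows from $d\ln z/d\ln\phi\le1+z$, which the Henderson and Carnahan--Starling equations of state satisfy.

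For explicit results we use
\begin{equation}
p=\rho T\,\frac{d+s}{s},\quad \kappa\propto\rho\sqrt T\,\frac{(d+s)^2}{s},\quad
I\propto\frac{\rho T^{3/2}}{s},\quad \frac sd=\frac{1-\phi}{D\phi}.
\label{closure}
\end{equation}
We call these the compressible Haff relations. Near close packing $s$ is the gap between particles, and they reduce to the relations of \cite{haff,lee}. At low density $s$ is proportional to the mean free path. The equation of state is exact for $D=1$, and for $D=2$ it is that of \cite{gzb}, where this form of $\kappa$ also appears. The proportionality constants in (\ref{closure}) are arbitrary.

From (\ref{closure}),
\begin{equation}
h=1+(D-1)\phi,\qquad b=\frac{b_\infty}{h},\qquad ab=\frac{2\kappa I}{p^2}=\mbox{const}.
\label{hb}
\end{equation}
The constancy of $\kappa I/p^2$ is a feature of Haff's original relations. It holds roughly for Enskog disks, where $c_1=3/2$ and $c_2=9/16+1/\pi$, so that $ab$ stays between $0.83$ and $1$ times its dilute value. Differentiating (\ref{hb}), we find
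\begin{equation}
\beta=\eta=\frac{D-1}{D-1+1/\phi+D/(1-\phi)},\qquad
\beta_+=\eta_+=\frac12\Big(1-\frac1{\sqrt D}\Big),
\label{slopes}
\end{equation}
because the minimum of $1/\phi+D/(1-\phi)$ is $(1+\sqrt D)^2$.

\subsection{Boundary Condition}

Impacts on the plate carry the pressure, so at any density their rate is proportional to $p/u$. Multiplying this rate by the energy gain per impact used in \cite{lee}, we obtain at the plate
\begin{equation}
q=pu\,F(x/u),
\label{wall}
\end{equation}
with
\begin{equation}
F(\sigma)=k\sigma^2-k_w .
\label{leewall}
\end{equation}
Here $k\propto(1+e_w)^2$ and $k_w\propto1-e_w^2$, where $e_w$ is the restitution coefficient of the plate. Input laws proportional to the pressure were studied in \cite{mb,ml}. Unless (\ref{leewall}) is specified, we need only the following.

\medskip\noindent
(C) {\em $F$ is $C^1$ on $(0,\infty)$, takes every positive value, and satisfies $F'>0$ and $\sigma F'\ge F$.}

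\subsection{Equations in the Mass Coordinate}

As in the dilute theory \cite{brey,blm}, we use the mass $m=\int_y^\infty\rho\,dy$ above a given level. It runs from $0$ at the top to $M=\rho_0H$ at the plate, and $p=gm$. With a prime for $d/dm$, Eqs.~(\ref{basic}) become
\begin{equation}
q=gm\,a\,u',\qquad q'=gm\,b\,u,
\label{mass}
\end{equation}
where $a$ and $b$ are evaluated at $\tau=u^2/gm$. A {\em steady state} is a solution with $u>0$ on $(0,M]$ that satisfies (\ref{wall}) at $m=M$ and has $q\to0$ as $m\to0$. The center of mass is at height $M^{-1}\int_0^M(m/\rho)\,dm$, and so
\begin{equation}
\ye=\frac{G(M)}{gM},\qquad G(m)=\int_0^m hT\,dm_1 .
\label{yexp}
\end{equation}
Our main tool is the ratio $Y=q/pu$. It satisfies
\begin{equation}
(\ln u)'=\frac Ya,\qquad Y'=b-\frac{Y^2}{a}-\frac Ym,\qquad
Y=\frac{1}{mu}\int_0^m m_1bu\,dm_1 .
\label{ric}
\end{equation}

\section{Analytic Results}
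\label{sec:res}

\subsection{The Steady State}

\begin{theorem}
Assume (A), (B) and (C). For every $x>0$ and $M>0$ there is exactly one steady state, and it is $C^1$ in $x$. Its temperature decreases strictly with height. At each $m$, both $T$ and $1/\rho$ increase strictly with $x$. If $b_+<4b_-$, the density has exactly one local maximum, which may be at the plate.
\end{theorem}

For the relations (\ref{closure}), $b_+/b_-=D$.

\begin{proof}
Consider any positive solution of (\ref{mass}) with $q(0)=0$. Then $q>0$, so $u$ increases with $m$. By (\ref{ric}),
\begin{equation}
0<Y\le\frac{b_+m}{2},\qquad
\frac{u(M)}{u(0)}\le\Lambda\equiv e^{b_+M^2/4a_-},\qquad
Y(M)\ge\frac{b_-M}{2\Lambda}.
\label{apriori}
\end{equation}
Hence $\theta=\ln u$ has a finite limit $\theta_*$ at the top, and
\begin{equation}
\theta=\theta_*+\int_0^m\frac Ya\,dm_1,\qquad
Y=\int_0^m\frac{m_1}{m}\Big(b-\frac{Y^2}{a}\Big)dm_1 .
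\label{volt}
\end{equation}
The kernel $m_1/m$ is at most $1$. The derivatives $\partial_\theta a=2\nu a$ and $\partial_\theta b=2\beta b$ are bounded uniformly in $m$. Picard iteration therefore gives, for each real $\theta_*$, a unique local solution that is $C^1$ in $\theta_*$. By (\ref{apriori}) it extends to all $m$. It satisfies (\ref{wall}) for exactly one driving,
\begin{equation}
x=u(M)\,F^{-1}\big(Y(M)\big).
\label{xmap}
\end{equation}
We must show that $\theta_*\mapsto\ln x$ is a bijection of the real line. It is onto, because (\ref{apriori}) bounds $\ln x-\theta_*$.

Let a dot denote $\partial/\partial\theta_*$, and put $\psi=\dot\theta$, so that $\psi(0)=1$. From (\ref{mass}),
\[
\dot q=g\int_0^m m_1bu\,(1+2\beta)\,\psi\,dm_1,\qquad
\psi'=\frac{\dot q}{gmau}-(1+2\nu)\frac Ya\,\psi .
\]
As long as $\psi>0$, assumption (B) gives $\dot q>0$, and then $\psi'\ge-\mbox{const}\cdot\psi$. So $\psi$ never vanishes. Differentiating (\ref{wall}), with $\sigma=x/u(M)$, we get
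\[
\sigma F'(\sigma)\,\frac{\dot x}{x}=\frac{\dot q}{pu}+\big(\sigma F'(\sigma)-F(\sigma)\big)\psi>0 .
\]
Thus $\dot x>0$. This proves existence, uniqueness and $C^1$ dependence on $x$. Since $\psi>0$, the quantities $T$, $\tau$ and $1/\rho$ increase with $x$.

Finally, $(\ln\tau)'=(2mY-a)/ma$, which is negative near the top. At a zero of $2mY-a$ we have $\tau'=0$, hence $a'=0$, and $Y^2/a=Y/2m\le b_+/4$. If $b_+<4b_-$, then at such a point
\[
(2mY-a)'=2m\,(b-Y^2/a)>0 .
\]
There is therefore at most one zero, and $\tau$ has a single local minimum on $(0,M]$.
\end{proof}

\subsection{Scaling of the Expansion}

By (\ref{yexp}), the local exponent is
\begin{equation}
\alpha\equiv\frac{d\ln \ye}{d\ln x}
=\frac{2\int_0^M(1-\eta)\,\psi\,hT\,dm}{G(M)\;\dot x/x}>0 .
\label{alpha}
\end{equation}
Below, $I_0$ and $I_1$ are modified Bessel functions.

\begin{theorem}
Assume (A), (B) and (C).

(i) The ratio $\ye/x^2$ tends to $C_0$ as $x\to0$ and to $C_\infty$ as $x\to\infty$, where for $j=0,\infty$
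\[
C_j=\frac{h_j\int_0^{L_j}I_0(\xi)^2d\xi}{gL_j\,\sigma_j^2\,I_0(L_j)^2},\quad
L_j=M\sqrt{\frac{b_j}{a_j}},\quad
F(\sigma_j)=\sqrt{a_jb_j}\,\frac{I_1(L_j)}{I_0(L_j)} .
\]
In both limits $\alpha\to2$, and
\begin{equation}
\int_0^\infty(2-\alpha)\,\frac{dx}{x}=\ln\frac{C_0}{C_\infty}.
\label{sum}
\end{equation}

(ii) For the plate law (\ref{leewall}), let $\epsilon=Y(M)/(Y(M)+k_w)$. For all $x$ and $M$,
\begin{equation}
\frac{h_-}{b_+(1+a_+/a_-)}\;\frac{\epsilon kx^2}{gM}\;\le\;\ye\;\le\;
\frac{2h_+}{b_-}\;\frac{\epsilon kx^2}{gM}.
\label{twosided}
\end{equation}
For an elastic plate $\epsilon=1$. Otherwise $\epsilon<1$, and $\epsilon$ is bounded away from zero uniformly in $x$ and in $M\ge M_1$, for any $M_1>0$.
\end{theorem}

\begin{proof}
(i) The limits $x\to0,\infty$ correspond to $\theta_*\to-\infty,+\infty$. By (\ref{apriori}), $\tau(m)$ then tends to $0$ or $\infty$ at every $m>0$. So $a,b,h\to a_j,b_j,h_j$ and $\nu,\beta,\eta\to0$, pointwise and boundedly. The functions $\theta-\theta_*$ and $Y$ are uniformly bounded and uniformly Lipschitz, and every limit point solves (\ref{volt}) with constant coefficients. That solution is unique:
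\[
u\propto I_0(L_jm/M),\qquad Y=\sqrt{a_jb_j}\;\frac{I_1(L_jm/M)}{I_0(L_jm/M)} .
\]
Equations (\ref{yexp}) and (\ref{xmap}) now give $C_j$. Differentiating (\ref{volt}), we have
\begin{equation}
\begin{split}
\psi&=1+\int_0^m\frac{\dot Y-2\nu Y\psi}{a}\,dm_1,\\
\dot Y&=2\int_0^m\frac{m_1}{m}\Big[\Big(\beta b+\frac{\nu Y^2}{a}\Big)\psi-\frac{Y\dot Y}{a}\Big]dm_1 .
\end{split}
\label{var}
\end{equation}
Gronwall's inequality gives $\psi\to1$ and $\dot Y\to0$ uniformly. Hence $\dot x/x\to1$ by (\ref{xmap}), and $\alpha\to2$ by (\ref{alpha}). Integrating $d\ln(\ye/x^2)/d\ln x=\alpha-2$ gives (\ref{sum}).

(ii) At the plate $YT=\epsilon kx^2$. Since $u$ is increasing, (\ref{ric}) and Chebyshev's integral inequality give
\[
\epsilon kx^2=\frac{u(M)}{M}\int_0^Mmbu\,dm\ge\frac{b_-}{M}\int_0^MmT\,dm\ge\frac{b_-}{2}\int_0^MT\,dm .
\]
This is the upper bound. Next, $Y'<0$ wherever $Y^2\ge a_+b_+$, so $Y^2<a_+b_+$ throughout. Therefore
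\[
(YT)'=T\Big(b+\frac{Y^2}{a}-\frac Ym\Big)\le b_+\Big(1+\frac{a_+}{a_-}\Big)T,
\]
and integration gives the lower bound.

Finally, let $Y_1$ be the solution with constant coefficients $a_-,b_-$, which is an increasing ratio of Bessel functions. The function $\Delta=m(Y-Y_1)$ vanishes at the top and obeys $\Delta'\ge-(Y+Y_1)\Delta/a_-$. So $Y\ge Y_1$, which bounds $\epsilon$ from below.
\end{proof}

For (\ref{leewall}) with $k_w=0$, the constants simplify to
\begin{equation}
C_j=\frac{k\,h_j}{gM\,b_j}\,\Phi(L_j),\qquad
\Phi(L)=\frac{\int_0^LI_0(\xi)^2d\xi}{I_0(L)I_1(L)} .
\label{Phi}
\end{equation}
Since $\Phi(0)=2$ and $\Phi(\infty)=1/2$, both bounds in (\ref{twosided}) are sharp when $a,b,h$ are constant.

\subsection{Bounds on the Exponent}

The sum rule fixes the total deviation of $\alpha$ from $2$. When $\kappa I/p^2$ is constant, we can also bound the deviation at each $x$.

\begin{theorem}
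Assume (A) and the plate law (\ref{leewall}). Suppose that $ab$ is constant and that $0\le\beta,\eta\le1/4$. Then, for all $x$ and $M$,
\begin{equation}
\frac{2(1-\eta_+)}{1+\frac{27}{10}\beta_+}\le\alpha\le2,
\label{expbound}
\end{equation}
with $\alpha<2$ if $\eta>0$. In particular, for the relations (\ref{closure}),
\[
\alpha=2\ \ (D=1),\qquad 1.22<\alpha<2\ \ (D=2),\qquad 1<\alpha<2\ \ (D=3).
\]
\end{theorem}

\begin{proof}
Dividing $a,b,q,k,k_w$ by $\sqrt{ab}$, we may take $ab=1$. Define
\[
\DD=\frac Yb\frac{d}{dm},\qquad w=Y^2,\qquad r=\frac{Y}{bm},\qquad
K=\DD\ln G=\frac{hTY}{bG},
\]
and let $\delta=\beta+\eta\in[0,1/2]$. From (\ref{ric}),
\[
\DD\ln m=r,\quad \DD\ln T=2w,\quad \DD\ln Y=1-w-r,\quad \DD\ln\tau=2w-r .
\]
It follows that
\begin{align}
\DD\ln r&=1-(1+2\beta)w-(2-\beta)r,\label{Dr}\\
\DD\ln K&=1+w-r-\delta(2w-r)-K.\label{DK}
\end{align}
As $m\to0$, we have $w\to0$, $r\to1/2$ and $K\to1/2$. We first bound these three functions, and then the response of the bed to a change of $x$.

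\smallskip
{\em Step 1: $w<1$ and $(1-w)/2\le r<4/7$.}
At $w=1$ we would have $\DD\ln Y=-r<0$. At $r=4/7$, Eq.~(\ref{Dr}) would give $\DD\ln r\le-w<0$. So neither value is reached. For $X=2r-1+w$, substitution gives
\[
\DD X=-2(r+w)X+2r\,[\beta r+(1-2\beta)w].
\]
Since $\DD\ln(m^2T)=2(r+w)$, the product $m^2TX$ is nondecreasing. It vanishes at the top, so $X\ge0$.

\smallskip
{\em Step 2: $K>\frac25(1+w)$.}
This holds near the top. At a first point of equality, (\ref{DK}) shows that $\DD\ln[K/(1+w)]$ would equal
\[
E_\delta=\tfrac35(1+w)-r-\delta(2w-r)-\frac{2w(1-w-r)}{1+w}.
\]
It suffices to show $E_\delta>0$, and by linearity we need only $\delta=0$ and $\delta=1/2$. Using $r<4/7$,
\[
(1+w)E_0=\tfrac35(1+w)^2-(1-w)(r+2w)\ge\tfrac1{35}(1-8w+91w^2).
\]
Also,
\[
(1+w)E_{1/2}=\tfrac15(3-9w+8w^2)+\tfrac12\,r\,(3w-1).
\]
The last expression is linear in $r$. It equals $(3-9w+8w^2)/5$ at $r=0$ and $(11-33w+56w^2)/35$ at $r=4/7$. All three quadratics have negative discriminant and are positive.

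\smallskip
{\em Step 3: the response.}
Let $\omega=\dot Y/Y$. Differentiating (\ref{ric}) in $\theta_*$ gives
\begin{equation}
\DD\psi=w(2\beta\psi+\omega),\qquad \DD\omega=2\beta(1-w)\psi-(1+w)\omega .
\label{resp}
\end{equation}
The function $J=mYT$ has $\DD\ln J=1+w$, and $J\omega$ vanishes at the top. We know from Theorem~1 that $\psi>0$, so
\[
\DD(J\omega)=2\beta J(1-w)\psi\ge0 .
\]
Hence $\omega\ge0$ and $\psi$ is nondecreasing. Then, by Step 1,
\[
\DD\big[J(1-w)\psi\big]\ge J\psi\,(1-w+wX)\ge J(1-w)\psi .
\]
Comparing the last two displays and integrating from the top, we obtain
\begin{equation}
0\le\omega\le2\beta_+(1-w)\psi .
\label{omega}
\end{equation}

\smallskip
{\em Step 4: the exponent.}
Put $\chi=2\psi+\omega$. The plate condition $kx^2=(Y+k_w)T$ gives $2\dot x/x=2\psi(M)+\epsilon\,\omega(M)$, so
\begin{equation}
\psi(M)\le\dot x/x\le\chi(M)/2 .
\label{xdot}
\end{equation}
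Since $\psi\le\psi(M)$, Eq.~(\ref{alpha}) gives $\alpha\le2$, strictly if $\eta>0$.

For the lower bound, (\ref{resp}) gives
\[
\DD\chi\le2\beta_+(1+w)\psi-(1-w)\omega,
\]
and the right side is nonnegative by (\ref{omega}). Using Step 2 and then $1+w\le2$,
\[
\frac{(G\chi)'}{hT}=\chi+\frac{\DD\chi}{K}
\le2\psi+5\beta_+\psi+\omega\Big[1-\tfrac54(1-w)\Big].
\]
The maximum of $\xi(1-5\xi/4)$ is $1/5$, so by (\ref{omega}) the last term is at most $\frac25\beta_+\psi$. Integration yields
\[
G(M)\chi(M)\le2\big(1+\tfrac{27}{10}\beta_+\big)\int_0^M\psi\,hT\,dm .
\]
With (\ref{alpha}) and (\ref{xdot}), this proves (\ref{expbound}). The values for $D=1,2,3$ follow from (\ref{slopes}).
\end{proof}

\subsection{Deep and Shallow Beds}

The natural unit of depth is Haff's decay length $\ell=\rho_0^{-1}\sqrt{a_0/b_0}$, which is of order $d/\sqrt{1-e^2}$. A bed with $H\ll\ell$ can thus contain many layers if the particles are nearly elastic. By the proof of Theorem~1, the states at given $M$ can be labeled by $\tau_p=\tau(M)$, that is, by the density at the plate. The subscript $p$ denotes values there.

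\begin{theorem}
Take the relations (\ref{closure}) and the plate law (\ref{leewall}), with $D\le3$, and fix $\tau_p$.

(i) As $H\to\infty$, we have $kx^2/gH\to(\sqrt{ab}+k_w)\rho_0\tau_p$ and
\begin{equation}
\ye\to\frac{\rho_0\ell}{2D}\int_0^{\tau_p}h^2d\tau,\qquad
\alpha\to\frac{2\tau_ph_p^2}{\int_0^{\tau_p}h^2d\tau}\ge\frac2{\sqrt D}.
\label{deep}
\end{equation}
For $D=2$ and $\phi_p=e^{-t}$, these limits are
\begin{equation}
\begin{gathered}
\frac{kx^2}{gH}=(\sqrt{ab}+k_w)\,e^t\tanh\frac t2,\qquad
\ye=\frac\ell2\,(t+\cosh t-1),\\
\alpha=\frac{2\sinh t}{t+\cosh t-1}.
\end{gathered}
\label{closed}
\end{equation}
This exponent has a single minimum, $\alpha=1.49\ldots$, at $\phi_p\approx0.23$.

(ii) If $k_w=0$ and $H\to0$, then
\begin{equation}
\alpha\to\frac{2(1-\bar\eta)}{1+\bar\beta},\qquad
\bar\eta=\frac{\int_0^1\eta h\,d\xi}{\int_0^1h\,d\xi},\qquad
\bar\beta=\frac{\int_0^1\beta b\,\xi\,d\xi}{\int_0^1b\,\xi\,d\xi},
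\label{shallow}
\end{equation}
with the integrands evaluated at $\tau=\tau_p/\xi$. For $D=2$, the minimum of this limit over $\tau_p$ lies between $1.48$ and $1.53$.
\end{theorem}

\begin{proof}
(i) Take $ab=1$ again. Step 1 gives $1-w\le2r\le2/(b_-m)$. Thus $Y\to1$ for large $m$, uniformly in $x$, and $\omega/\psi\to0$ by (\ref{omega}). The limit of $x^2/H$ follows from the plate condition, and (\ref{xdot}) gives $\dot x/(x\psi_p)\to1$.

Let $n=M-m$. Then
\[
\frac{d\ln\tau}{dn}=-2bY+\frac1m,\qquad
\frac{d\ln\psi}{dn}=-bY\Big(2\beta+\frac\omega\psi\Big).
\]
On bounded intervals of $n$, $\tau$ therefore converges to the solution of $d\ln\tau/dn=-2b$ that starts at $\tau_p$. In the same sense $T/T_p\to\tau/\tau_p$ and $\psi/\psi_p\to b/b_p$. Since $Y\ge1/2$ for $m\ge3/b_-$, we have $T/T_p\le\mbox{const}\cdot e^{-b_-n}$. Also $\psi\le\psi_p$. Dominated convergence gives
\begin{gather*}
\ye\to\int_0^\infty h\tau\,dn=\frac12\int_0^{\tau_p}\frac hb\,d\tau,\\
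\alpha\,\ye\to\frac1{b_p}\int_0^{\tau_p}(1-\eta)h\,d\tau=\frac{h_p\tau_p}{b_p}.
\end{gather*}
Inserting $b=b_\infty/h$ and $b_\infty=D/\rho_0\ell$, we get the limits in (\ref{deep}). The inequality follows by integrating $d(\tau h^2)/d\tau=(1-2\eta)h^2\ge h^2/\sqrt D$.

For $D=2$, put $v=1/\phi$. Then
\[
h=\frac{v+1}{v},\qquad \rho_0\tau=\frac{v(v-1)}{v+1},\qquad
\rho_0h^2d\tau=\Big(1+\frac2v-\frac1{v^2}\Big)dv .
\]
Integrating from $v=1$ to $e^t$ gives (\ref{closed}). The derivative $d\alpha/dt$ has the sign of $N=t\cosh t+1-e^t$. Since $N(0)=0$ and $dN/dt=(t-1)\sinh t$, the function $N$ has exactly one positive zero. This zero lies between $1.45$ and $1.46$, where $\alpha\approx1.493$.

(ii) By (\ref{apriori}) and (\ref{var}), $Y$ and $\dot Y$ are $O(M)$, while $u/u_p$ and $\psi$ are $1+O(M^2)$. With $\xi=m/M$ we have $\tau\to\tau_p/\xi$, and (\ref{volt}) and (\ref{var}) give
\[
\frac{Y(M)}{M}\to\int_0^1b\,\xi\,d\xi,\qquad
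\frac{\dot Y(M)}{M}\to2\int_0^1\beta b\,\xi\,d\xi .
\]
So $\dot x/x\to1+\bar\beta$, and (\ref{alpha}) gives (\ref{shallow}). This argument does not use the form of $\kappa$.

For $D=2$ the limit is at least $2(1-\eta_+)/(1+\beta_+)>1.48$. To bound its minimum from above, take $\phi_p=1/2$. Let $P=1/\rho_0\tau=\phi(1+\phi)/(1-\phi)$, which is proportional to $\xi$. Integration by parts gives
\[
1+\bar\eta=\frac{h_pP_p}{\int_0^{P_p}h\,dP}=\frac{9/4}{27/8-2\ln2},\qquad
2-\bar\beta=\frac{P_p^2/h_p}{\int_0^{P_p}(P/h)\,dP}=\frac{3/2}{3/2-\ln2}.
\]
Thus $\bar\eta\approx0.131$ and $\bar\beta\approx0.141$, and the limit is $1.52\ldots$
\end{proof}

\section{Discussion}
\label{sec:disc}

\subsection{The Exponent $3/2$}

Compressibility alone does not change the exponent. A column of hard rods can expand without limit, yet $\alpha=2$ for every $x$, in agreement with \cite{l1}. For $D>1$ two things change as the bed expands. The excess potential energy per particle, in units of $T$, is $h$, and it falls from $D$ to $1$. The dissipation per particle at given $p$ and $T$ is proportional to $b$, and it rises by a factor $D$. Both changes lower $\ye/x^2$.

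For $D=2$ the exponent starts at $2$, falls, and returns to $2$. This matches the trend in Lee's simulations \cite{lee}. He suggested that the final steepening might reflect the absence of collisions between particles. Theorem~2 shows that the continuum theory produces a steepening by itself.

The minimum is close to $3/2$ in both the deep and the shallow limit, and it contains none of the undetermined constants of the theory. It is also broad. In (\ref{closed}), $\alpha$ stays between $1.49$ and $1.59$ for $0.7\le t\le2.5$. Over this interval $x$ grows by a factor $3.9$ and $\ye$ by a factor $8.0$. The interval begins when the density at the plate is about half its packed value, which is roughly where the data of \cite{lee} leave the $x^2$ law. Those beds had only about ten layers, so we regard the comparison as qualitative.

The sum rule limits how long a lower exponent can last. For (\ref{closure}) and an elastic plate, Eq.~(\ref{Phi}) gives
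\begin{equation}
\int_0^\infty(2-\alpha)\frac{dx}{x}=2\ln D+\ln\frac{\Phi(H/\ell)}{\Phi(DH/\ell)},
\end{equation}
and the last term vanishes in the deep and shallow limits. The integrand is nonnegative by Theorem~3. A mean exponent of $3/2$ on an interval $[x_1,x_2]$ therefore requires $x_2/x_1\le(C_0/C_\infty)^2$, which tends to $16$ for $D=2$ in either limit. A $3/2$ law over a much wider range needs an ingredient outside this model. One candidate is the side wall dissipation discussed in \cite{l2,lee,ml}.

\subsection{Shape of the Temperature Field}

Theorem~1 also identifies features that compressibility cannot explain. The temperature at the plate always rises with $x$, so the decrease seen at large $x$ in \cite{lee} must have another origin. The temperature also falls monotonically with height. The upturn in the analytic profile of \cite{lee} arises from using the large-argument form of $I_0$ near zero argument.

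A true upturn occurs when the heat flux contains a density gradient term \cite{brey,rs}. Such a term, if not too large, cannot produce a new asymptotic exponent. With $a$ suitably redefined, it changes the flux to $q=p\,(au'+cu/m)$, where $c=c(\phi)$. Suppose that $a,b,h$ lie between positive constants and that $|c|\le\gamma a$ with $0\le\gamma<1/2$. In any steady state $q>0$, so $m^\gamma u$ is increasing. The integral formula in (\ref{ric}) then gives $Y\le b_+m/(2-\gamma)$. From $(\ln u)'=Y/a-c/am$ we get
\[
\mbox{const}\cdot(m/M)^\gamma\le u/u_p\le(m/M)^{-\gamma},
\]
with a positive constant independent of $x$. Consequently $Y(M)$, $x/u_p$ and $\ye/x^2$ all lie between positive constants independent of $x$.

\section{Conclusion}
\label{sec:con}

We have removed the condition of quasi-incompressibility from the continuum theory of a vibrated bed. The steady state exists and is unique at every driving and depth, and the law $\ye\sim(Af)^2/H$ holds up to explicit factors. For the compressible Haff relations, the exponent is exactly $2$ in one dimension and is strictly between $1$ and $2$ in two and three. The value $3/2$ appears, to within about $0.03$, as the minimum of a crossover in both deep and shallow two dimensional beds.

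Several questions remain. The pointwise bounds of Theorem~3 use the constancy of $\kappa I/p^2$, and we have not proved them for the Enskog conductivity. We do not expect the lower bound $1.22$ to be sharp. We have not studied the stability of the steady state, for instance against convection in a wide box. Finally, the model presumes a fluidized bed of nearly elastic particles that meet the plate at random phases. Deriving it from the particle dynamics is a separate problem.

\end{document}
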